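\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{xspace}

\newcommand{\pbpo}{PBPO$^{+}$\xspace}
\newcommand{\Sem}{\mathcal{S}}
\newcommand{\Cod}{\mathcal{C}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\many}{\mathsf{many}}

\begin{document}

\title{What \pbpo Can Express:\\ A Characterization by Restriction and Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{What \pbpo Can Express}
\institute{}
\maketitle

\begin{abstract}
\pbpo is known to model DPO, SqPO, AGREE and PBPO, each by a dedicated encoding. We determine, for finite graphs, exactly what it can model. Consider any class of rewrite steps over a fixed span that makes boundedly many clones of each item, is closed under deleting context, and gives loops no special status. Its \emph{gluing number} $\gamma(k)$ is the largest number of steps that share $k$ context vertices and of which no two can be glued. We prove that the class is generated by finitely many \pbpo rules if and only if $\gamma(k)\le k^{(1-\varepsilon)k}$ for some $\varepsilon>0$ and infinitely many $k$. The threshold is sharp, and the least number of rules is $\gamma(0)$. We also give an exact, decidable criterion for determinism of a rule, and show that it is undecidable whether one rule models another, even for rules with empty patterns. As a by-product, language inclusion for annotated type graphs is undecidable.
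\end{abstract}

\section{Introduction}

Cutting a host graph along $k$ of its vertices splits a rewrite step into two smaller steps. Conversely, one can try to glue two steps that share $k$ vertices. For example, gluing
\[
1\longrightarrow\bullet\longrightarrow 2
\qquad\text{and}\qquad
1\longleftarrow\bullet\longleftarrow 2
\]
along $1$ and $2$ gives a directed cycle. Whether the glued step is allowed depends on the formalism. In DPO~\cite{dpo} and SqPO~\cite{sqpo} it always is. If a formalism demands a $2$-colorable context, it suffices that the two sides agree on the colors of the shared vertices, which takes $k$ bits. If it demands an acyclic context, they have to agree on an order, which takes about $k\log k$ bits. \pbpo can express the first two behaviors, but not the third. We show that this count decides the matter in general.

\pbpo was introduced by Overbeek, Endrullis and Rosset~\cite{pbpoplus} as a unifying theory of algebraic graph rewriting. They proved that it models DPO, SqPO, AGREE~\cite{agree} and PBPO~\cite{pbpo} in every quasitopos, under regular monic matching~\cite[Theorem 73]{pbpoplus}. Such encodings treat one formalism at a time. They do not say how far the unification reaches, or how to recognize that a formalism lies outside it.

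After the preliminaries (Section~\ref{sec:prelim}), we define in Section~\ref{sec:semantics} an arbitrary \emph{semantics} for a span $L\leftarrow K\to R$, three conditions on it, and its gluing number. The conditions assume no type graph. Section~\ref{sec:main} proves the main result: the semantics of finite \pbpo systems are exactly those that meet the three conditions and have a gluing number below $k^{(1-\varepsilon)k}$ (Theorem~\ref{thm:main}). So any present or future formalism of this shape that passes fewer than $(1-\varepsilon)k\log_2 k$ bits across a cut is already \pbpo, and in fact needs only $O(k)$ bits. The theorem also holds for the lattice-labeled graphs that \cite{pbpoplus} uses for relabeling, if the lattice is finite.

A semantics records which items are copies of which. The notions of determinism and modeling in~\cite{pbpoplus} forget this, and compare results only up to isomorphism. In Section~\ref{sec:det} we show that nothing is lost for deterministic rules. This gives a necessary and sufficient condition for determinism, where only sufficient ones were known. In Section~\ref{sec:undec} we show that for nondeterministic rules the loss is essential: modeling is undecidable. The proof also settles the inclusion problem for annotated type graphs, left open by Corradini, K\"onig and Nolte~\cite{ckn}. We compare with earlier work in Section~\ref{sec:discussion}.

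\begin{remark}
All results concern finite graphs and injective matches. We do not obtain a characterization for arbitrary quasitoposes.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Fix a finite set of labels. A \emph{graph} is a finite directed multigraph with labeled vertices and edges, and morphisms preserve labels. An \emph{item} is a vertex or an edge. We write $[n]=\{1,\dots,n\}$.

We use two standard facts. A commuting square of graphs is a pullback iff it is bijective on fibers. The pushout of an inclusion $K\subseteq D$ along $r:K\to R$ consists of $R$ and the items of $D\setminus K$, where edge ends in $K$ are redirected by $r$.

\begin{definition}[\pbpo Rule and Step~\cite{pbpoplus}]
A \emph{rule} $\rho$ is a diagram
\[
\begin{tikzcd}
L \arrow[d,hook] & K \arrow[l,"l"'] \arrow[r,"r"] \arrow[d,hook] \arrow[ld,phantom,"\mathrm{PB}"] & R\\
L' & K' \arrow[l,"l'"] &
\end{tikzcd}
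\]
in which the vertical arrows are inclusions. A \emph{host} is a graph $G\supseteq L$, and its \emph{context items} are those outside $L$. A morphism between hosts is \emph{strong} if it is the identity on $L$ and maps context items to context items.

Let $\alpha:G\to L'$ be strong, and let $D\to G$ be the pullback of $l'$ along $\alpha$. Then $D$ contains $K$. The \emph{result} of $\rho$ at $\alpha$ is the pushout $H$ of $K\subseteq D$ along $r$. We write $G\Rightarrow_\rho H$, and close this relation under isomorphism. A rule $\tau$ \emph{models} $\rho$ if ${\Rightarrow_\tau}={\Rightarrow_\rho}$.
\end{definition}

This is the definition of~\cite{pbpoplus} for injective matches, which force the vertical arrows to be injective~\cite[Proposition 12]{pbpoplus}. We identify a match with the inclusion $L\subseteq G$.

\section{Semantics of Spans}\label{sec:semantics}

Fix a span $L\xleftarrow{l}K\xrightarrow{r}R$. With injective matches, the algebraic formalisms all rewrite by a pullback square followed by a pushout square. They differ in which pullback squares they allow. We let this choice be arbitrary.

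\begin{definition}[Step, Semantics]
A \emph{step} is a triple $s=(G,D,g)$ in which $G\supseteq L$ and $D\supseteq K$ are graphs, and $g:D\to G$ extends $l$ and satisfies $g^{-1}(L)=K$. Its \emph{host} is $G$, and its \emph{result} is the pushout of $K\subseteq D$ along $r$. The \emph{clones} of an item $y$ of $G$ are the items of $g^{-1}(y)$.

A \emph{morphism} $(G',D',g')\to(G,D,g)$ consists of a strong $\alpha:G'\to G$ and a morphism $\beta:D'\to D$ that is the identity on $K$ and maps the clones of each $y$ bijectively to the clones of $\alpha(y)$.

A \emph{semantics} is a class of steps that is closed under isomorphism.
\end{definition}

Morphisms of steps are pullback squares. A rule $\rho$ over the span is the same thing as a step $(L',K',l')$. Its semantics $\Sem(\rho)$ consists of the steps that have a morphism to $\rho$. A finite set of rules \emph{generates} the union of their semantics.

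\begin{definition}[Restriction, Gluing]
The \emph{restriction} of $(G,D,g)$ to a subgraph $G_0\supseteq L$ is the step with host $G_0$ and the same clones. If $s_0$ is a restriction of both $s_1$ and $s_2$, their \emph{gluing} $s_1+_{s_0}s_2$ is the union of copies of $s_1$ and $s_2$ that intersect exactly in $s_0$.
\end{definition}

A step is \emph{loop-free} if no context vertex has a loop. For $n\ge2$, the \emph{unfolding} $s^{(n)}$ of a step $s$ is obtained as follows. Replace every context vertex by $n$ copies. Replace every context edge by one edge from each copy of its source to each copy of its target, but omit loops at context vertices. Here a vertex of $L$ is its own only copy. Clones are copied along, so that the projection $s^{(n)}\to s$ is a morphism.

\begin{definition}[Admissible Semantics]
A semantics $\Sem$ is \emph{admissible} if it is
\begin{enumerate}
\item \emph{bounded}: for some $b$, no item in a step of $\Sem$ has more than $b$ clones;
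\item \emph{closed under restriction}; and
\item \emph{loop-blind}: a step $s$ that is not loop-free lies in $\Sem$ iff all $s^{(n)}$ do.
\end{enumerate}
\end{definition}

\begin{definition}[Gluing Number]
A \emph{$k$-boundary} is a step with at most $k$ context vertices and no context edges. The \emph{gluing number} $\gamma(k)$ of $\Sem$ is the supremum of all $n$ for which there are a $k$-boundary $s_0$ and steps $s_1,\dots,s_n\in\Sem$, not necessarily distinct, that have $s_0$ as a restriction and satisfy
\[
s_i+_{s_0}s_j\notin\Sem\qquad\text{for all } i\ne j.
\]
\end{definition}

The function $\gamma$ is nondecreasing. If one can attach to each step a message of $h(k)$ bits about its $k$-boundary, such that steps with equal messages can be glued, then $\gamma(k)\le2^{h(k)}$.

\begin{example}[Classical Semantics]\label{ex:classical}
The square of a step is a pushout iff every context item has exactly one clone. This is DPO, for an arbitrary and possibly non-injective $l$. In SqPO, every context vertex has one clone, and every context edge has one clone for each pair of clones of its ends. Both conditions concern each item separately. Hence both semantics are admissible and have $\gamma(k)=1$.
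\end{example}

\begin{example}[Conditions on the Context]\label{ex:conditions}
Let $L=K=R=\emptyset$. Every class of graphs gives a semantics, namely the identity steps on its members.

The $3$-colorable graphs give an admissible semantics with $\gamma(k)\le3^k$. The graphs of degree at most two have $\gamma(1)=\infty$, because a cycle cannot be glued to a copy of itself at a vertex.

The acyclic graphs give an admissible semantics with $\gamma(k)=k!$. Indeed, two topological orders that agree on the boundary can be merged. And any two of the $k!$ transitive tournaments on the boundary glue to a graph with a cycle.
\end{example}

\section{\pbpo as the Unifying Theory for Graphs}\label{sec:main}

In this section we show that the finitely generated semantics are the admissible ones with a small gluing number. Section~\ref{sec:necessity} proves the easy direction. Section~\ref{sec:codes} replaces steps by simpler combinatorial objects, and Section~\ref{sec:sufficiency} constructs type graphs from the bound on $\gamma$.

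\subsection{\pbpo Is Admissible}\label{sec:necessity}

\begin{proposition}\label{prop:necessity}
A semantics $\Sem$ generated by finitely many rules is admissible, and $\gamma(k)\le C^{k+1}$ for some constant $C$.
\end{proposition}
\begin{proof}
Let $b$ bound the number of clones of an item in the rules. It then bounds the number of clones in every step of $\Sem$. Closure under restriction holds because morphisms compose.

Let $s_1,\dots,s_n\in\Sem$ extend a $k$-boundary $s_0$, and choose for each $s_i$ a morphism to a rule. Its restriction to $s_0$ is determined by the rule and by the images of at most $k$ vertices and $bk$ clones. So there are at most $C^{k+1}$ possibilities. Two morphisms with the same restriction combine to a morphism from the gluing to that rule. Hence $\gamma(k)\le C^{k+1}$.

It remains to show loop-blindness. If $s\in\Sem$, then $s^{(n)}\in\Sem$. Conversely, let $f:s^{(n)}\to\rho$ be a morphism to one of the rules. Each copy of a context vertex $v$ of $s$ determines a vertex of $L'$, and a bijection from the clones of $v$ to the clones of that vertex. For large $n$, two copies of each $v$ determine the same data. Use these data to map $v$ and its clones. Every context edge of $s$ has a copy whose context ends are among the selected copies; for a loop, take a copy that joins the two. Map the edge and its clones as $f$ maps that copy. This is a morphism $s\to\rho$. \qed
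\end{proof}

\subsection{Codes}\label{sec:codes}

Fix a bound $b$ on the number of clones, and number the clones of each context vertex of a step $1,2,\dots$. The \emph{color} of a context vertex is its label together with its number of clones. The \emph{kind} of a context edge consists of
\begin{itemize}
\item its label;
\item for each of its ends, the vertex of $L$ or the color of the context vertex; and
\item the multiset of the (source, target) pairs of its clones, where each end is recorded as a vertex of $K$ or as a clone number.
\end{itemize}
There are finitely many colors and kinds. Let $c$ be the number of colors.

\begin{definition}[Code]
Let $V$ be a finite set of colored vertices. An \emph{atom} over $V$ is a kind together with a vertex of the right color for each of its colored ends. Atoms are thus nullary, unary or binary. A binary atom with two equal vertices is a \emph{loop}. A \emph{code} is a set $V$ with a finite multiset of atoms over $V$.

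A \emph{homomorphism} $Y\to X$ of codes is a color-preserving map on vertices that sends every atom of $Y$ to an atom of $X$. Multiplicities are ignored.
\end{definition}

Every code $X$ describes a step $[X]$, and every step with at most $b$ clones per item is of this form. Subcodes describe restrictions. The gluing $X+_UX'$ of two codes along a set $U$ of common vertices describes the gluing along a boundary.

\begin{lemma}\label{lem:codes}
A step has a morphism to $[X]$ iff it is isomorphic to $[Y]$ for a code $Y$ with $Y\to X$.
\end{lemma}
\begin{proof}
Given $Y\to X$, map the clones of vertices by their numbers, and map each edge to an edge of the image atom. The two edges have the same kind, so their clones can be matched. Conversely, given a morphism to $[X]$, transport the numbering of $[X]$ along its bijections. The morphism then preserves colors and kinds. \qed
\end{proof}

For a code $X$ on $V$, let $X^{(n)}$ be the code on $V\times[n]$ that contains, once each, all non-loop atoms that project to atoms of $X$.

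\subsection{\pbpo Models Every Subfactorial Semantics}\label{sec:sufficiency}

Throughout this subsection, $\Sem$ is bounded by $b$ and closed under restriction, and
\begin{equation}\label{eq:small}
\gamma(k)\le k^{(1-\varepsilon)k}\quad\text{for some $\varepsilon>0$ and infinitely many $k$.}
\end{equation}
As $\gamma$ is nondecreasing, all its values are finite. By~\eqref{eq:small} we can also fix $k_0\ge2$ with $\gamma(k_0)<k_0!$. Let $\Cod$ be the class of codes $X$ with $[X]\in\Sem$. It is closed under subcodes.

\begin{lemma}[Preimages]\label{lem:preimages}
If $X\in\Cod$ has no loops and $Y\to X$, then $Y\in\Cod$.
\end{lemma}
\begin{proof}
For every $Z\in\Cod$ and every set $U$ of its vertices, $Z+_UZ\in\Cod$. Otherwise the constant family $Z,Z,\dots$ would show that $\gamma(|U|)=\infty$.

If $U$ omits just one vertex $v$, this operation adds a vertex that carries a copy of every atom at $v$. Since $X$ has no loops, repeating it gives, for every $n$, a member of $\Cod$ that contains $X^{(n)}$. If $U$ contains all vertices, the operation doubles every atom. The code $Y$ is isomorphic to a subcode of a code obtained from $X$ in these two ways. \qed
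\end{proof}

Call a loop-free code $M\in\Cod$ \emph{saturated} if adding any absent non-loop atom gives a code outside $\Cod$. There are finitely many atoms over a given vertex set, so every loop-free member of $\Cod$ extends to a saturated one with the same vertices.

The \emph{profile} of a tuple of distinct vertices lists their colors and the atoms among them, without multiplicities. Vertices are named by their positions in the tuple.

\begin{lemma}[Profiles]\label{lem:profiles}
In a saturated code $M$, the $k$-tuples with a given sequence of colors have at most $\gamma(k)$ different profiles.
\end{lemma}
\begin{proof}
Each such tuple makes $[M]$ an extension of the same $k$-boundary. Suppose that $\bar x$ and $\bar y$ have different profiles. Then some atom is present on one of them, say $\bar x$, and absent on the other. Glue two copies of $M$ by identifying $\bar x$ in the first with $\bar y$ in the second. The gluing contains the second copy together with an atom that is absent from it. By saturation and closure under subcodes, it is not in $\Cod$. \qed
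\end{proof}

\begin{lemma}[Templates]\label{lem:templates}
For every loop-free $X\in\Cod$ there is a code $T$ without repeated atoms such that $X\to T$ and
\begin{enumerate}
\item every loop-free code $Y$ with $Y\to T$ lies in $\Cod$; and
\item for all $n$ and $k$, the $k$-tuples of $T^{(n)}$ have at most $c^k\gamma(k)$ profiles.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the vertex set of $X$, let $n\ge k_0$, and let $N$ be large. By Lemma~\ref{lem:preimages}, $X^{(N)}\in\Cod$. Extend it to a saturated code $M$.

Color each pair $i<j$ in $[N]$ by the function that maps $(u,v)\in V^2$ to the profile of $((u,i),(v,j))$ in $M$. The number of such functions does not depend on $N$. By Ramsey's theorem there is a monochromatic set of size $n|V|$. Cut it into consecutive blocks $J_v$ of size $n$, one for each $v\in V$, and put $I_v=\{v\}\times J_v$. For $u\ne v$, all pairs in $I_u\times I_v$ have the same profile. Within $I_v$, all increasing pairs have the same profile.

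Suppose that the increasing and the decreasing pairs of some $I_v$ have different profiles. Then the profile of a tuple from $I_v$ determines the order of its entries. This gives $k_0!$ profiles with the same colors, contradicting Lemma~\ref{lem:profiles}. So all pairs of distinct vertices of $I_v$ have the same profile.

Hence the subcode of $M$ induced on $\bigcup_vI_v$ is, up to multiplicities, $T_n^{(n)}$ for a code $T_n$ on $V$ without repeated atoms. The loops of $T_n$ at $v$ record the atoms between distinct vertices of $I_v$. Since $M$ contains $X^{(N)}$, we have $X\to T_n$. Moreover $T_n^{(n)}\in\Cod$, and by Lemma~\ref{lem:profiles} its $k$-tuples have at most $c^k\gamma(k)$ profiles.

There are only finitely many candidates for $T_n$, so one code $T$ occurs for infinitely many $n$. It satisfies the second claim. For the first, let $Y\to T$ with $Y$ loop-free. For large $n$, lift the vertices of $Y$ to distinct vertices of $T^{(n)}$. This gives $Y\to T^{(n)}$, and Lemma~\ref{lem:preimages} applies. \qed
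\end{proof}

The template just obtained has as many vertices as $X$. The next lemma bounds the number of them that are essentially different.

\begin{lemma}[Small Templates]\label{lem:small}
There is a number $d$, depending only on $\Sem$, such that every loop-free $X\in\Cod$ has a homomorphism to a code with fewer than $d$ vertices and no repeated atoms that satisfies the first claim of Lemma~\ref{lem:templates}.
\end{lemma}
\begin{proof}
For $d=\lceil k/\log k\rceil$ we have $\log d^{k-d}=(1-o(1))\,k\log k$. So by~\eqref{eq:small} we can fix $k\ge d$ with
\begin{equation}\label{eq:choice}
d^{\,k-d}>c^k\gamma(k).
\end{equation}

Take $T$ from Lemma~\ref{lem:templates}. Call vertices $u,v$ of $T$ \emph{twins} if they have the same color, the same unary atoms, and the same binary atoms to and from every vertex $z$, including $z=u$ and $z=v$. This is an equivalence relation. Mapping every vertex to a representative of its class is a homomorphism to the subcode $T_0$ induced by the representatives. Thus $X\to T_0\to T$, and it suffices to show that there are fewer than $d$ classes.

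Suppose that $A$ is a set of $d$ vertices, no two of which are twins. There is a set $Z$ of fewer than $d$ vertices such that the members of $A$ are distinguished by their colors, their unary atoms and their atoms to and from $Z$. To find it, start with $Z=\emptyset$. As long as two members are not distinguished, add a vertex that distinguishes them. Each addition refines a partition of $A$.

Now consider $k$-tuples of distinct vertices of $T^{(k)}$. Let the first $|Z|$ entries be copies of the vertices of $Z$, and let each other entry be a copy of any member of $A$. The profile determines which members were chosen. So there are at least $d^{k-|Z|}\ge d^{k-d}$ profiles, which contradicts~\eqref{eq:choice} and Lemma~\ref{lem:templates}. \qed
\end{proof}

We now drop the standing assumptions and state the main result.

\begin{theorem}[Characterization of \pbpo]\label{thm:main}
For a semantics $\Sem$, the following are equivalent:
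\begin{enumerate}
\item $\Sem$ is generated by finitely many \pbpo rules;
\item $\Sem$ is admissible, and $\gamma(k)\le C^{k+1}$ for some $C$ and all $k$;
\item $\Sem$ is admissible, and $\gamma(k)\le k^{(1-\varepsilon)k}$ for some $\varepsilon>0$ and infinitely many $k$.
\end{enumerate}
In that case, the least number of rules that generate $\Sem$ is $\gamma(0)$.
\end{theorem}
\begin{proof}
$1\Rightarrow2$ is Proposition~\ref{prop:necessity}, and $2\Rightarrow3$ is clear.

$3\Rightarrow1$: Up to isomorphism, only finitely many codes $T$ have the properties listed in Lemma~\ref{lem:small}. Read the steps $[T]$ as rules, and let $\Sem'$ be the semantics they generate. By Lemmas~\ref{lem:codes} and~\ref{lem:small}, $\Sem$ and $\Sem'$ contain the same loop-free steps. Both are loop-blind, the latter by Proposition~\ref{prop:necessity}, and unfoldings are loop-free. Hence $\Sem=\Sem'$.

Finally, let $\rho_1,\dots,\rho_p$ be a generating set of least size. These are steps of $\Sem$, and there is no morphism $\rho_i\to\rho_j$ for $i\ne j$. Suppose that the gluing of $\rho_i$ and $\rho_j$ along the $0$-boundary is in $\Sem$. Then both have a morphism to some $\rho_h$, so $i=h=j$. Thus $\gamma(0)\ge p$. Conversely, among $p+1$ steps two have a morphism to the same rule, and then so does their gluing. \qed
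\end{proof}

In particular, each semantics of Example~\ref{ex:classical} is that of a single rule, with no need to find an encoding.

\begin{remark}[Sharpness]
The acyclic semantics of Example~\ref{ex:conditions} is admissible and has $\gamma(k)=k!=k^{(1-o(1))k}$. So $\varepsilon$ cannot be dropped. Neither can any part of admissibility. Over the empty span, the following semantics have $\gamma(k)=1$, and each violates exactly one part: all steps in which every vertex has one clone; the identity steps on graphs in which every vertex has an outgoing edge; and the identity steps on graphs without loops. Without loop-blindness, the proof still gives rules that generate exactly the loop-free steps of $\Sem$ on loop-free hosts.
\end{remark}

\begin{remark}[Relabeling]
Let the labels form a finite lattice, and allow morphisms to increase labels, as in~\cite[Section 6]{pbpoplus}. Matches and inclusions still preserve labels. Theorem~\ref{thm:main} then holds if a restriction may also lower the label of a context item, replacing the labels of its clones by their meets with the new label. Colors and kinds now record the labels of clones too. The only change in the proof concerns Lemma~\ref{lem:codes}: a step with a morphism to $[X]$ is now obtained by lowering labels in some $[Y]$ with $Y\to X$. This suffices, because $\Sem$ is closed under lowering.
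\end{remark}

\section{Determinism}\label{sec:det}

Inclusion of semantics is decidable, since $\Sem(\rho)\subseteq\Sem(\tau)$ iff there is a morphism $\rho\to\tau$. We now compare results up to isomorphism only. Following~\cite[Section 5.2]{pbpoplus}, a rule is \emph{deterministic} if, for every host $G\supseteq L$, all strong morphisms $G\to L'$ give isomorphic results.

\begin{definition}[Origins]
For a rule $\rho$, let $R'$ be the pushout of $K\subseteq K'$ along $r$. The \emph{origin} $o(x)$ of an item of $R'$ is $*$ if $x\in R$, and the context item $l'(x)$ if $x\in K'\setminus K$.

Two rules with the same $L\subseteq L'$, but possibly different $K$, $K'$ and $R$, are \emph{similar} if there is an origin-preserving isomorphism between their graphs $R'$.
\end{definition}

The origin of an edge determines the origins of its ends. For instance, the source of an edge with origin $e\ne*$ has origin $*$ if the source of $e$ is in $L$, and otherwise its origin is the source of $e$.

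\begin{theorem}[Rigidity]\label{thm:rigidity}
Two rules $\rho_1,\rho_2$ with the same $L\subseteq L'$ have isomorphic results at every strong $\alpha:G\to L'$ iff they are similar.
\end{theorem}
\begin{proof}
The result at $\alpha$ consists of $R$ and the pairs $(y,x)$, where $y$ is a context item of $G$ and $x\in R'$ has origin $\alpha(y)$. Incidences are inherited from $G$ and $R'$. So a similarity induces an isomorphism of results.

Conversely, assume that the results are always isomorphic. Let $e_1,\dots,e_q$ be the context edges of $L'$, and let $B$ exceed the number of edges of both $R'_1$ and $R'_2$. Obtain a host from $L'$ by replacing each $e_j$ by $B^j$ parallel copies. The result of $\rho_i$ on it has the same vertices as $R'_i$. Write the number of its $a$-labeled edges from $x$ to $x'$ in base $B$. Digit $0$ counts the $a$-labeled edges from $x$ to $x'$ in $R'_i$ with origin $*$, and digit $j$ counts those with origin $e_j$.

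An isomorphism of the two results preserves these digits. It therefore yields an isomorphism $\theta:R'_1\to R'_2$ that preserves the origins of edges, and hence of all non-isolated vertices.

The host $L$ shows that $R_1\cong R_2$. The host that consists of $L$ and one context vertex $v$ of $L'$ then shows that $R'_1$ and $R'_2$ have equally many vertices with origin $v$. So for every origin and label they have equally many vertices, and therefore equally many isolated vertices. Redefine $\theta$ on the isolated vertices accordingly. \qed
\end{proof}

For a strong $f:P\to L'$, let $f^*\rho$ be the rule with type graph $P$ obtained by pulling $l'$ back along $f$. Its result at $\alpha$ is the result of $\rho$ at $f\alpha$.

\begin{corollary}[Determinism Is Decidable]
Let $P$ be the largest subgraph of $L'\times L'$ in which every item is a pair of context items or has the form $(x,x)$ with $x\in L$. Let $\pi_1,\pi_2:P\to L'$ be the projections. Then $\rho$ is deterministic iff $\pi_1^*\rho$ and $\pi_2^*\rho$ are similar.
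\end{corollary}
\begin{proof}
Identify $L$ with its diagonal. Pairs of strong morphisms $G\to L'$ then correspond to strong morphisms $G\to P$. Apply Theorem~\ref{thm:rigidity}. \qed
\end{proof}

Two rules with the same pattern $L$ \emph{agree at every match} if they have the same set of results, up to isomorphism, on every host $G\supseteq L$.

\begin{corollary}\label{cor:permatch}
If $\tau$ is deterministic, it is decidable whether $\rho$ and $\tau$ agree at every match.
\end{corollary}
\begin{proof}
If they agree, then each is applicable to the type graph of the other. So there are strong morphisms $f:L'_\rho\to L'_\tau$ and $L'_\tau\to L'_\rho$. Given these, the rules are applicable to the same hosts. Where $\rho$ applies with $\alpha$, the unique result of $\tau$ is that of $f^*\tau$ at $\alpha$. So the rules agree iff $\rho$ and $f^*\tau$ are similar. \qed
\end{proof}

The encodings of DPO, SqPO and AGREE rules in~\cite{pbpoplus} are deterministic. One can therefore decide whether a \pbpo rule agrees at every match with a given rule of any of these formalisms.

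\section{Modeling Is Undecidable}\label{sec:undec}

In this section graphs are unlabeled. We show that determinism cannot be dropped from Corollary~\ref{cor:permatch}. The idea is that a rule, although it cannot count, can be forced to count by prescribing the size of its result.

\subsection{Probes}

A \emph{probe} is a graph $F$ with a set of \emph{closed} vertices. It \emph{occurs} in $G$ if there is an injective morphism $F\to G$ whose image contains every edge that leaves the image of a closed vertex.

We use the following theorem of Gurevich and Koryakov~\cite{gk}. Given relations $\mathsf H,\mathsf V\subseteq[n]^2$, it is undecidable whether there is a doubly periodic map $\mathbb Z^2\to[n]$ that sends horizontally consecutive points into $\mathsf H$ and vertically consecutive points into $\mathsf V$. Such a map is a \emph{periodic tiling}.

\begin{lemma}\label{lem:probes}
Given finitely many probes, each with at least one edge, it is undecidable whether every graph that has a loop contains an occurrence of one of them.
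\end{lemma}
\begin{proof}
Call a vertex $x$ \emph{regular} if its outgoing edges are $t(x)\in[n]$ loops, one edge to a vertex $h(x)$ and two edges to a vertex $v(x)$, where $x$, $h(x)$ and $v(x)$ are distinct. Call $x$ \emph{faulty} unless $x$ and its successors are regular and
\[
(t(x),t(hx))\in\mathsf H,\qquad(t(x),t(vx))\in\mathsf V,\qquad hv(x)=vh(x).
\]
A periodic tiling gives a torus that has loops and no faulty vertex. Conversely, in a nonempty graph without faulty vertices, $h$ and $v$ commute. They restrict to permutations on the image of a high power of $hv$. For $x$ in that image, $(i,j)\mapsto t(h^iv^jx)$ is a periodic tiling.

Take all probes with at least one edge, and with at most $(n+5)^2$ vertices and at most that many edges, that contain either a vertex of outdegree at least $n+4$, or a faulty vertex that is closed and has only closed successors. A graph in which one of them occurs has a faulty vertex.

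Conversely, let $G$ have a loop and a faulty vertex $x$. If some vertex has outdegree at least $n+4$, then $n+4$ of its outgoing edges form a probe of the first type. Otherwise, the edges that leave $x$ and its successors, together with $x$ and a loop of $G$, form a probe of the second type. So the property in the statement holds iff there is no periodic tiling. \qed
\end{proof}

A \emph{multiply annotated type graph}~\cite{ckn} is a graph $T$ with a finite set of annotations. Each annotation gives a lower and an upper bound for every item of $T$. The language consists of the graphs that have a morphism to $T$ whose fiber sizes respect one of the annotations.

\begin{corollary}\label{cor:annotated}
Language inclusion for multiply annotated type graphs is undecidable, already with the multiplicities $0$, $1$ and ``many''.
\end{corollary}
\begin{proof}
Extend a probe $F$ by a vertex $\star$, and add an edge from every vertex that is not closed to every vertex. Require exactly one preimage for the items of $F$, and put no bound on the others. This defines the graphs in which $F$ occurs. For a union of such languages, take the disjoint union of the type graphs, and let each annotation require no preimages in the other components. Having a loop is itself the occurrence of a probe. Apply Lemma~\ref{lem:probes}. \qed
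\end{proof}

\subsection{Counting with a Pullback}

Fix probes $F_1,\dots,F_p$ as in Lemma~\ref{lem:probes}, with $p\ge1$ and disjoint vertex sets. Let $M$ be the largest number of edges of a probe. A \emph{role} is a vertex of a probe, or one of two further symbols $\one$ and $\many$. The sets $\{\one\}$, $\{\many\}$ and the vertex sets of the probes are the \emph{teams}.

\begin{lemma}[Weights]\label{lem:weights}
One can compute a number $W$ and an integer weight $w(x)\ge2M+2$ for every role $x$, such that every team has total weight $W$ and the following holds. If $\sum_{i=1}^q(w(x_i)+o_i)=W$ for integers $o_i$ with $|o_i|\le2$, then $\sum_io_i=0$ and $x_1,\dots,x_q$ lists one team without repetition.
\end{lemma}
\begin{proof}
Let $\nu$ be the largest size of a team, and let $B=4\nu+1$. Choose a leader in each team. Give all other roles distinct powers $\delta(x)$ of $B$, with positive exponents. Define $\delta$ on the leaders so that it sums to zero on each team. Put
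\[
E=2+\max_x|\delta(x)|,\qquad A=2\nu(E+2M)+1,\qquad W=\nu!\,A,
\]
and let $w(x)=W/j+\delta(x)$ if the team of $x$ has size $j$. Then $w(x)-2\ge W/2\nu\ge2M$.

So a sum as in the statement has $q\le2\nu$. The number $\sum_i(\delta(x_i)+o_i)$ is divisible by $A$ and has absolute value at most $2\nu E<A$, so it is zero. Hence $\sum_io_i$ is divisible by $B$. Its absolute value is at most $4\nu<B$, so it is zero too.

Let $n_x$ be the number of occurrences of $x$, and let $\hat x$ be the leader of its team. We obtain $\sum_{x\ne\hat x}(n_x-n_{\hat x})\delta(x)=0$. The coefficients are smaller than $B$ in absolute value, so they all vanish. Thus the list is a sum of whole teams, each of weight $W$. \qed
\end{proof}

We define a rule $\rho$ with $L=K=R=\emptyset$, so that its results are simply pullbacks of $l':K'\to L'$. The vertices of $L'$ are $\star$, which has no clones, and the pairs $(x,o)$ of a role $x$ and an \emph{offset} $o\in\{-2,\dots,2\}$. The clones of $(x,o)$ are numbered $1,\dots,w(x)+o$.

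There is an \emph{idle} edge, without clones, from every vertex to every vertex, except that no idle edge leaves $(x,o)$ if $x$ is closed. For $i\in[M]$, an \emph{$i$-link} over an edge of $L'$ is an edge from clone $2i-1$ of its source to clone $2i$ of its target. For each probe, partition $[M]$ into nonempty sets $I_e$ indexed by its edges. For all offsets $o,o'$, add the following \emph{active} edges:
\begin{itemize}
\item for each edge $e:x\to y$ of a probe, an edge $(x,o)\to(y,o')$ with one $i$-link for every $i\in I_e$;
\item an edge $(\one,o)\to(\one,o')$ with one $i$-link for every $i\in[M]$; and
\item two edges $(\many,o)\to(\many,o')$, with respectively two and three $i$-links for every $i\in[M]$.
\end{itemize}
Let $\tau$ be $\rho$ without the vertex $(\one,0)$ and its edges. Let $Z$ be the graph with $W$ vertices and $M$ pairwise disjoint edges, none of them a loop.

\begin{lemma}\label{lem:rho}
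$G\Rightarrow_\rho H$ iff $G\Rightarrow_\tau H$, or $G$ has a loop and $H\cong Z$.
\end{lemma}
\begin{proof}
Every step of $\tau$ is a step of $\rho$. If $G$ has a loop, map it to the active loop at $(\one,0)$, map all other vertices to $\star$, and map all other edges to idle edges. The result is $Z$.

Conversely, consider a step of $\rho$ that maps some vertex $u$ to $(\one,0)$. Suppose that another vertex $u'$ is not mapped to $\star$, and let $o$ be its offset. Choose $\xi\in\{1,-1\}$ with $o-\xi\in\{\pm1,\pm2\}$. Give $u$ the offset $\xi$, and give $u'$ the offset $o-\xi$. The edges of $L'$ do not depend on offsets, and clones numbered above $2M$ are isolated. So this is again a step with the same result, and fewer vertices are mapped to $(\one,0)$. Repeating this gives a step of $\tau$.

It remains to treat the case where all vertices other than $u$ are mapped to $\star$. Let $m$ loops of $u$ be mapped to the active loop. Then $H$ is $Z$ with every edge repeated $m$ times. If $m=1$, we are done. Otherwise write $m=2a+3a'$ with $a,a'\ge0$, and map $u$ to $(\many,0)$. Map $a$ of these loops to the first active loop, $a'$ to the second, and the rest to the idle loop. This is a step of $\tau$ with result $H$. \qed
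\end{proof}

\begin{lemma}\label{lem:tau}
$G\Rightarrow_\tau Z$ iff one of the probes occurs in $G$.
\end{lemma}
\begin{proof}
Given an occurrence, map its vertices to their roles with offset $0$, and its edges to their active edges. Map all other vertices to $\star$, and all other edges to idle edges. The latter is possible because they do not leave closed vertices. The result has $W$ vertices and one $i$-link for every $i\in[M]$, so it is $Z$.

Conversely, suppose that the result is $Z$. By Lemma~\ref{lem:weights}, the vertices not mapped to $\star$ take the roles of one team, each role once, and their offsets sum to zero. The team is not $\{\one\}$, because $\tau$ lacks $(\one,0)$. It is not $\{\many\}$, because then the result would have no edges or parallel edges. So it is the vertex set of a probe.

Since $Z$ has no parallel edges, the active edge for each edge of this probe is used at most once. Since $Z$ has $M$ edges, each is used exactly once. This gives a copy of the probe in $G$. Every edge that leaves a closed vertex is mapped to an active edge, and so belongs to the copy. \qed
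\end{proof}

\begin{theorem}[Modeling Is Undecidable]\label{thm:undec}
It is undecidable whether one \pbpo rule models another, even for unlabeled graphs and rules with $L=K=R=\emptyset$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:rho} and~\ref{lem:tau}, ${\Rightarrow_\rho}={\Rightarrow_\tau}$ iff one of the probes occurs in every graph that has a loop. Apply Lemma~\ref{lem:probes}. \qed
\end{proof}

A rule with an empty pattern has only one match in each graph. So agreement at every match is undecidable as well.

\section{Discussion}\label{sec:discussion}

We first relate the characterization to earlier work, and then the decision problems.

\subsection{Expressiveness}

The encodings of~\cite{pbpoplus} hold in every quasitopos, so Theorem~\ref{thm:main} does not contain them. For graphs, it replaces a list of formalisms by a criterion and adds the converse. Behr, Harmer and Krivine~\cite{bhk} also treat the semantics of a span as a parameter. Their axioms serve to derive concurrency and associativity theorems, rather than to identify a formalism.

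The idea of recognizing a finite target graph from the growth of a gluing invariant is due to Freedman, Lov\'asz and Schrijver~\cite{fls}. They characterize the numerical parameters that count weighted homomorphisms, by reflection positivity and the exponential rank of connection matrices. Theorem~\ref{thm:main} can be seen as a Boolean counterpart, with the fooling sets of communication complexity in place of rank. Its proof does not use their linear algebra. The counting in Lemmas~\ref{lem:templates} and~\ref{lem:small} follows the analysis of hereditary graph classes with few labeled members, by Scheinerman and Zito~\cite{sz} and by Balogh, Bollob\'as and Weinreich~\cite{bbw}. Saturation (Lemma~\ref{lem:profiles}) is what connects that analysis to gluing.

It remains open which condition should replace loop-blindness in a general quasitopos.

\subsection{Decision Problems}

Theorem~\ref{thm:rigidity} is in the spirit of Lov\'asz's cancellation laws for products of finite structures~\cite{lovasz}, where an arbitrary isomorphism can also be replaced by one that respects a projection. Parallel edges make a direct proof possible in our setting, pushouts included.

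Corradini, K\"onig and Nolte~\cite{ckn} decide inclusion for plain type graphs, and obtain partial results for annotated ones. Corollary~\ref{cor:annotated} shows that the general annotated problem has no algorithm. The use of output size to check a nondeterministic guess, in Theorem~\ref{thm:undec}, is reminiscent of Ibarra's undecidability result for transducers with unary output~\cite{ibarra}.

One case lies between Corollary~\ref{cor:permatch} and Theorem~\ref{thm:undec}. We do not know whether modeling is decidable for two deterministic rules when the two may use different matches to reach the same result.

\end{document}
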